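\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Orr}{\operatorname{Orr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the $L^\infty$ instability of Prandtl layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}

Grenier and Nguyen proved that Prandtl's Ansatz fails in $L^\infty$ near analytic shear layers which are unstable for the Euler equations: perturbations of size $\nu^N$ in $H^s$ can grow to order one. We give a short, self-contained proof of their theorem. The linear analysis reduces to one $L^1$ estimate on the vorticity, and the nonlinear analysis to Cauchy's inequality and the Catalan recursion. The Green function and the eigenmodes of the Orr--Sommerfeld equation are not used. The proof also removes the forcing term and the assumption that the unstable eigenvalue is simple.

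\section{Introduction}

This paper concerns slightly viscous flows along a wall to which they adhere. Let $\Omega$ be the half plane $\RR\times\RR_+$ or its periodic version $(\RR/2\pi\ZZ)\times\RR_+$. On $\Omega$ we consider the Navier--Stokes equations
\begin{equation}\label{NS}
\begin{gathered}
\partial_t u^\nu+(u^\nu\cdot\nabla)u^\nu-\nu\Delta u^\nu+\nabla p^\nu=f^\nu,\\
\nabla\cdot u^\nu=0,\qquad u^\nu|_{y=0}=0 .
\end{gathered}
\end{equation}
A solution $u^E$ of the Euler equations, which correspond to $\nu=0$, may slip along the wall. Prandtl \cite{Prandtl} proposed that a thin layer accounts for the mismatch:
\begin{equation}\label{Ansatz}
u^\nu(t,x,y)=u^E(t,x,y)+u^P(t,x,y/\sqrt\nu)+o(1)_{L^\infty}.
\end{equation}

This expansion is valid for analytic data \cite{SC}, for vorticity initially supported away from the wall \cite{Mae}, and for Gevrey perturbations of suitable concave shear layers \cite{GMM}. In Sobolev spaces, Grenier \cite{Gr} showed that a remainder of size $\nu^N$ can grow to $\nu^{1/4}$. His energy method stops there because of the large gradients in a viscous sublayer.

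Grenier and Nguyen \cite{GN} reached order one by summing the whole expansion of the solution in powers of its amplitude. They start from pointwise bounds on the Green function of the Orr--Sommerfeld equation and from a viscous eigenmode, both obtained in a separate paper \cite{GNgreen}. They then control all the derivatives of all the terms by generator functions, which obey a Hopf inequality. High frequencies are cut off, at the cost of a small force. Time dependent layers require a further expansion and a pseudoinverse at a simple eigenvalue. Quarisa and Rodrigo \cite{QR} adapted this scheme to Navier boundary conditions, and Bian and Grenier \cite{BG} studied secondary instabilities. Both works use the Green function and a force.

We keep from \cite{Gr,GN} the expansion in the amplitude. We also take from \cite{GN} the idea of summing it, the gain of a factor $1/n$ at step $n$, and the use of derivatives which degenerate at the wall. The rest of the scheme is replaced by one resolvent estimate, Proposition \ref{prop-L1}, which takes about a page. Analyticity in $y$ and the time dependence of the layer are then handled by Neumann series.

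The tools are known. The $L^1$ norm of the vorticity was used for the inviscid limit by Maekawa \cite{Mae} and, on complex contours, by Nguyen and Nguyen \cite{NN}; see also \cite{KVW}. Solving first with zero vorticity at the wall and then adding a corrector is the approach of Chen, Li, Wei and Zhang \cite{CLWZ}. We also use Kato's inequality \cite{Kato}, complex deformations in the manner of Aguilar and Combes \cite{AC}, and Nagumo's norms \cite{Nag}. Uniform semigroup bounds in other norms were derived from the Green function in \cite{GNsharp}. The proof relies only on textbook facts of complex and functional analysis.

\subsection{Main results}

By an \emph{analytic profile} we mean a real function $U_0$ on $\RR_+$ with $U_0(0)=0$, which tends exponentially fast to a constant $U_\infty$ and has a bounded holomorphic extension to $\{\operatorname{dist}(y,\RR_+)<r\}$ for some $r>0$. It defines a shear layer
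$$
U^\nu(t,x,y)=\big(U(t,y/\sqrt\nu),0\big)
$$
in either of two ways.
\begin{itemize}
\item Time dependent layer: $U$ is the bounded solution of $\partial_tU=\partial_Y^2U$ with $U(t,0)=0$ and $U(0,\cdot)=U_0$. The layer then solves Prandtl's equations, and \eqref{NS} with $f^\nu=0$.
\item Time independent layer: $U=U_0$. The layer then solves \eqref{NS} with the force $F^\nu=(-U_0''(y/\sqrt\nu),0)$.
\end{itemize}

\begin{theorem}\label{main}
There is an analytic profile whose time dependent shear layers $U^\nu$ are smooth and have the following property. For all integers $N,s\ge0$ there are $\sigma_0,C_0>0$ such that, for every small $\nu$, the system \eqref{NS} with $f^\nu=0$ has a solution $u^\nu$ on $[0,T^\nu]$, where $T^\nu=C_0\sqrt\nu\log\nu^{-1}$, with
$$
\|u^\nu(0)-U^\nu(0)\|_{H^s}\le\nu^N,
\qquad
\|u^\nu(T^\nu)-U^\nu(T^\nu)\|_{L^\infty}\ge\sigma_0 .
$$
The same holds for the time independent layer, with $f^\nu=F^\nu$.
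\end{theorem}

This is \cite[Theorem 1.1]{GN}, where an additional force of size $\nu^N$ in $L^\infty H^s$ is allowed. Our $u^\nu-U^\nu$ lies in $C([0,T^\nu];H^1_0)$, so $u^\nu$ is the usual strong solution with these data.

The instability holds for every unstable analytic profile. An \emph{unstable mode} of $U_0$ is a triple $(\alpha,z,\phi)$, with $\alpha\in\RR\setminus\{0\}$, $\Re z>0$ and $\phi\not\equiv0$ bounded, which solves Rayleigh's equation
\begin{equation}\label{Ray}
(z+i\alpha U_0)(\phi''-\alpha^2\phi)=i\alpha U_0''\phi,\qquad\phi(0)=0 .
\end{equation}

\begin{theorem}\label{general}
Let $U_0$ be an analytic profile with an unstable mode. Consider the Navier--Stokes equations with viscosity $\eps$ on $\eps^{-1}\Omega$. Let either $V(t,y)=U(\eps t,y)$, with $U$ the heat evolution of $U_0$ and no force, or $V=U_0$, with the force $(-\eps U_0'',0)$. For all integers $N,s\ge0$ there are $\sigma_0,C_0>0$ such that, for every small $\eps$, there is a solution $(V,0)+v$ with $v\in C([0,T];H^1_0)$, $T=C_0\log\eps^{-1}$, and
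$$
\|v(0)\|_{H^s}\le\eps^N,\qquad
\|v(T)\|_{L^p}\ge\sigma_0\quad\text{for all }p\in[1,\infty].
$$
\end{theorem}

This corresponds to \cite[Theorem 1.2]{GN}, without the simplicity assumption. That theorem is phrased with a size $\delta$ for the data. As in the construction of \cite{GN}, we take this size to be an arbitrary power of the viscosity. Unlike \cite{GN}, we obtain no pointwise bounds on the vorticity in the sublayer.

\subsection*{Notations}

We set $\Delta_\alpha=\partial_y^2-\alpha^2$. The positive constants $C,c$ may depend on $U_0$, $N$ and $s$, but not on $\eps$ or on the variables $n,\alpha,z,\theta,t$ below. A constant $C_\eps$ may in addition depend on $\eps$, which is always assumed small.

\section{General strategy}\label{sec-strategy}

Theorem \ref{main} will follow from Theorem \ref{general} by measuring $t,x,y$ in units of $\eps=\sqrt\nu$. We therefore work on $\eps^{-1}\Omega$, and write
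$$
\omega(x,y)=\int e^{i\alpha x}\omega_\alpha(y)\,d\alpha .
$$
Here $d\alpha$ is the counting measure on $\eps\ZZ$ in the periodic case, and $\eps^{-1}$ times the Lebesgue measure for the half plane. In both cases products become convolutions, and a half open interval of length $\eps$ has measure one.

The unknown is the vorticity $\omega=\Delta\psi$ of $v=(\partial_y\psi,-\partial_x\psi)$. With $y_+=\max(y,y')$ and $y_-=\min(y,y')$, the stream function is $\psi_\alpha=K_\alpha\omega_\alpha$, where
\begin{equation}\label{K}
K_\alpha f(y)=-\frac12\int_0^\infty\Big(\int_{y_+-y_-}^{y_++y_-}e^{-|\alpha|r}\,dr\Big)f(y')\,dy' .
\end{equation}
It vanishes at $y=0$. The remaining boundary condition, $\partial_y\psi|_{y=0}=0$, reads
\begin{equation}\label{noslip}
\ell_\alpha\omega_\alpha:=\int_0^\infty e^{-|\alpha|y}\omega_\alpha(y)\,dy=0 .
\end{equation}
With $W=V-U_0$, the equation to solve is
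\begin{equation}\label{vort}
\partial_t\omega=L\omega+B\omega-v\cdot\nabla\omega,
\end{equation}
$$
L\omega=\eps\Delta\omega-U_0\partial_x\omega+U_0''\partial_x\psi,
\qquad
B\omega=-W\partial_x\omega+\partial_y^2W\,\partial_x\psi .
$$

Let us choose the mode which drives the instability. For $\alpha\ne0$ the kernel of $K_\alpha$ is bounded by $|\alpha|^{-1}e^{-|\alpha||y-y'|}$. For an unstable mode, $\Delta_\alpha\phi$ decays exponentially by \eqref{Ray}. Hence $\phi=K_\alpha\Delta_\alpha\phi$ and $\phi'$ decay exponentially too. Moreover
$$
\Re z\,\|\Delta_\alpha\phi\|_{L^1}\le\|U_0''\|_{L^1}\|\alpha\phi\|_{L^\infty}\le\|U_0''\|_{L^1}\|\Delta_\alpha\phi\|_{L^1},
$$
so the supremum $\lambda_*$ of $\Re z$ over all unstable modes is finite. Let $M=N+s+1$. We fix a mode $(\alpha_0,z_0,\phi)$ whose growth rate $\lambda_0=\Re z_0$ is so close to $\lambda_*$ that
\begin{equation}\label{lambda1}
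\lambda_1:=\Big(1+\frac1{4M}\Big)\lambda_0>\lambda_* .
\end{equation}
By complex conjugation we may assume $\alpha_0>0$. We set $a=\alpha_0+1$ and $T=M\lambda_0^{-1}\log\eps^{-1}$, so that
\begin{equation}\label{T}
e^{-\lambda_0T}=\eps^M,\qquad e^{(\lambda_1-\lambda_0)T}=\eps^{-1/4}.
\end{equation}

There is $\rho_0\in(0,1/4]$ such that $U_0-U_\infty$, $\phi$ and their derivatives are holomorphic and decay exponentially in $\{\operatorname{dist}(y,\RR_+)\le\rho_0\}$. For $U_0-U_\infty$ this follows from the two constants theorem. For $\phi$, note that $|z_0+i\alpha_0U_0|\ge\lambda_0/2$ near $\RR_+$, and apply Gronwall's lemma to \eqref{Ray} along short segments starting on $\RR_+$.

The solution will be $\omega=\sum_{n\ge1}\tau^n\omega^n$, with $\tau$ small and independent of $\eps$. The term $\omega^n$ has frequencies $|\alpha|\le na$ and size $e^{n\lambda_0(t-T)}$. We use norms in which the interaction of $\omega^j$ and $\omega^k$ costs a factor $jk$, while solving the linear equation for $\omega^n$ gains a factor $1/n$. The norm of $n\omega^n$ then obeys the recursion of the Catalan numbers.

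Two facts make this possible. First, the vorticity of the sublayer has height $\eps^{-1/2}$ and width $\eps^{1/2}$. It is thus bounded in $L^1$, a norm which controls the velocity. Second, moving $y$ a distance $|\theta|$ into the complex plane changes the growth rate at frequency $\alpha$ by $O(|\theta\alpha|)$. For $|\alpha|\le na$ this is a small fraction of $n\lambda_0$, so the same range of $\theta$ can be used at all times.

Section \ref{sec-norms} defines the norms and bounds the nonlinear term. Section \ref{sec-OS} contains the linear estimates, and Section \ref{sec-constr} sums the series. Section \ref{sec-heat} checks that $B$ is small, and Section \ref{sec-example} exhibits an unstable profile.

\section{Analytic norms}\label{sec-norms}

\subsection{Definition}

Let $E$ be the space of functions on $\RR_+$ with norm
$$
\|f\|=\int_0^\infty(1+y)|f(y)|\,dy,
$$
and let $E^2=\{f: f,f',f''\in E\}$. Taylor's formula gives $\|f'\|\le\frac2h\|f\|+\frac h2\|f''\|$ for all $h>0$, whence
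\begin{equation}\label{interp}
\|f'\|^2\le4\|f\|\,\|f''\| .
\end{equation}
For functions of $(x,y)$ we use the space $X$ with norm
$$
\|\omega\|_X=\int\|\omega_\alpha\|\,d\alpha+\Big(\int\|\omega_\alpha\|^2\,d\alpha\Big)^{1/2}.
$$
The second term only serves to make the energy finite. For $n\ge1$, let $X_n$ be the space of $\omega\in C([0,T];X)$ with $\omega_\alpha=0$ for $|\alpha|>na$, normed by
$$
\|\omega\|_n=\sup_{0\le t\le T}e^{n\lambda_0(T-t)}\|\omega(t)\|_X .
$$

For $\theta\in\CC$ with $|\theta|<\rho_0$, let
$$
\gamma(y)=\gamma_\theta(y)=y+\theta\varphi(y),\qquad\varphi(y)=\tanh y .
$$
This function is odd, and
\begin{equation}\label{gamma}
|\gamma(y)-\gamma(y')-(y-y')|\le\tfrac14|y-y'|,\qquad y,y'\in\RR .
\end{equation}
For real $\theta$, the change of variable $f\mapsto f^\theta:=f\circ\gamma_\theta$ is an automorphism of each of the above spaces. Let $\rho\le\rho_0$ be the radius that will be fixed in Proposition \ref{prop-res}. We call $\omega\in X_n$ \emph{analytic} if $\theta\mapsto\omega^\theta$ extends to a holomorphic map from the disc $|\theta|<\rho$ to $X_n$, and
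$$
[\omega]_n:=\sup_{|\theta|<\rho}(\rho-|\theta|)^{n-1}\|\omega^\theta\|_n<\infty .
$$

For a linear operator $A$ and real $\theta$, we define $A^\theta$ by $A^\theta f^\theta=(Af)^\theta$, and we keep this notation for its holomorphic extension in $\theta$. For instance $(\partial_y)^\theta=(1+\theta\varphi')^{-1}\partial_y$. A kernel or multiplier which is holomorphic in $\theta$ defines an operator which is holomorphic in norm, provided it has a majorant that is independent of $\theta$ and defines a bounded operator. This follows from Cauchy's inequalities for the Taylor coefficients. The same remark applies to uniformly bounded families of operators indexed by $\alpha$ or $t$.

\subsection{Laplace equation}

\begin{proposition}\label{prop-K}
The operators $\ell_\alpha^\theta$, $K_\alpha^\theta$ and $(\partial_yK_\alpha)^\theta$ are holomorphic in $|\theta|<\rho_0$, and for all $\alpha\in\RR$,
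$$
|\ell_\alpha^\theta f|+\|\varphi^{-1}K_\alpha^\theta f\|_{L^\infty}+\|\alpha K_\alpha^\theta f\|_{L^\infty}+\|(\partial_yK_\alpha)^\theta f\|_{L^\infty}\le C\|f\| .
$$
\end{proposition}

\begin{proof}
We have $\ell_\alpha^\theta f=\int_0^\infty e^{-|\alpha|\gamma}f\gamma'\,dy$, and $\Re\gamma\ge0$. The kernel of $K_\alpha^\theta$ is
$$
-\frac{\gamma'(y')}2\int_{\gamma(y_+)-\gamma(y_-)}^{\gamma(y_+)+\gamma(y_-)}e^{-|\alpha|r}\,dr .
$$
By \eqref{gamma} the segment of integration lies in $\Re r\ge0$. The kernel is therefore bounded by $Cy_-\le C\varphi(y)(1+y')$. After multiplication by $\alpha$, or differentiation in $y$, it is a combination of two bounded exponentials with bounded coefficients.
\end{proof}

\subsection{The transport term}

\begin{proposition}\label{prop-Q}
Let $\omega\in X_j$ and $\tilde\omega\in X_k$ be analytic, and let $v$ be the velocity of $\omega$. Then $v\cdot\nabla\tilde\omega\in X_{j+k}$ is analytic, and
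$$
[v\cdot\nabla\tilde\omega]_{j+k}\le Cjk\,[\omega]_j[\tilde\omega]_k .
$$
\end{proposition}

\begin{proof}
For real $\theta$ the chain rule gives $\partial_\theta\tilde\omega^\theta=\varphi\,(\partial_y\tilde\omega)^\theta$, so that
$$
(v\cdot\nabla\tilde\omega)^\theta=(\partial_y\psi)^\theta\,\partial_x\tilde\omega^\theta-\partial_x(\varphi^{-1}\psi^\theta)\,\partial_\theta\tilde\omega^\theta .
$$
By Proposition \ref{prop-K} and Young's inequality in $\alpha$, the right hand side is holomorphic with values in $X_{j+k}$, and its norm is at most
\begin{equation}\label{Qbound}
C\|\omega^\theta\|_j\big(k\|\tilde\omega^\theta\|_k+j\|\partial_\theta\tilde\omega^\theta\|_k\big).
\end{equation}
Let $d=\rho-|\theta|\le1$. Cauchy's inequality on the circle of radius $d/(k+1)$ around $\theta$ gives
$$
\|\partial_\theta\tilde\omega^\theta\|_k\le\frac{k+1}d\Big(\frac{k+1}{kd}\Big)^{k-1}[\tilde\omega]_k\le3k\,d^{-k}[\tilde\omega]_k .
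$$
Hence \eqref{Qbound} is at most $Cjk\,d^{1-j-k}[\omega]_j[\tilde\omega]_k$.
\end{proof}

\section{Orr--Sommerfeld equations}\label{sec-OS}

\subsection{Introduction}

Let $L_\alpha$ be the action of $L$ at frequency $\alpha$, viewed as an operator in $E$ with domain $E^2\cap\ker\ell_\alpha$. Then $z-L_\alpha$ is the restriction to this domain of
$$
\Orr(\omega)=(\zeta+i\alpha U_0)\omega-\eps\omega''-i\alpha U_0''K_\alpha\omega,
\qquad\zeta=z+\eps\alpha^2 .
$$
We study this operator for $\alpha\in\RR$ and
\begin{equation}\label{region}
\Re z\ge\lambda_1\max\Big(1,\frac{|\alpha|}{2a}\Big).
\end{equation}
In this range
\begin{equation}\label{zeta}
\Re\zeta\ge c(1+|\alpha|),\qquad|\zeta|\ge\max(|z|,\eps\alpha^2).
\end{equation}
Proposition \ref{prop-K} also gives $\|\alpha U_0''K_\alpha\omega\|\le C\|\omega\|$.

\subsection{Bounds in $L^1$}

\begin{proposition}\label{prop-L1}
For small $\eps$, all $(\alpha,z)$ satisfying \eqref{region} and all $\omega\in E^2$,
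\begin{equation}\label{apriori}
|\zeta|\,\|\omega\|+\eps\|\omega''\|\le C\big(\|\Orr(\omega)\|+|\zeta|\,|\ell_\alpha\omega|\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the local part.} Let $A=\zeta+i\alpha U_0-\eps\partial_y^2$. We claim that
\begin{equation}\label{step1}
|\zeta|\,\|g\|\le C\|Ag\|\qquad\text{if }g\in E^2,\ g(0)=0 .
\end{equation}
For $\eta>0$ let $g_\eta=(|g|^2+\eta^2)^{1/2}$. Differentiating $g_\eta^2$ twice and using $|g_\eta'|\le|g'|$, we get Kato's inequality $\Re(g''\bar g)/g_\eta\le g_\eta''$. Also
$$
\int_0^\infty(1+y)g_\eta''\,dy=\big[(1+y)g_\eta'-g_\eta\big]_0^\infty=0 .
$$
Multiply $Ag$ by $(1+y)\bar g/g_\eta$, integrate, take the real part and let $\eta\to0$. This gives $\Re\zeta\,\|g\|\le\|Ag\|$, and so $|\alpha|\,\|g\|\le C\|Ag\|$ by \eqref{zeta}.

Let $m=\sqrt{\zeta/\eps}$. It satisfies
\begin{equation}\label{m}
\Re m\ge|m|/\sqrt2,\qquad|m|\ge\max(|\alpha|,c\eps^{-1/2}).
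\end{equation}
The Dirichlet inverse of $\zeta-\eps\partial_y^2$ has kernel $(2\eps m)^{-1}(e^{-m|y-y'|}-e^{-m(y+y')})$, so its norm on $E$ is at most $C/|\zeta|$. Therefore $|\zeta|\,\|g\|\le C\|Ag-i\alpha U_0g\|\le C\|Ag\|$.

\medskip
\emph{Step 2: zero vorticity at the wall.} We claim that, for small $\eps$,
\begin{equation}\label{step2}
|\zeta|\,\|g\|\le C\|\Orr(g)\|\qquad\text{if }g\in E^2,\ g(0)=0 .
\end{equation}
Otherwise there are $\eps_k\to0$, $(\alpha_k,z_k)$ satisfying \eqref{region}, and $g_k\in E^2$ with $g_k(0)=0$, $\|g_k\|=1$ and
$$
\|A_kg_k-i\alpha_kU_0''\psi_k\|=o(|\zeta_k|),\qquad\psi_k=K_{\alpha_k}g_k .
$$
By \eqref{step1}, $|\zeta_k|\le C+o(|\zeta_k|)$. Thus $\zeta_k$ is bounded, and so is $\alpha_k$. The $\psi_k$ are uniformly bounded and uniformly Lipschitz by Proposition \ref{prop-K}. Along a subsequence, $\alpha_k\to\alpha$, $\zeta_k\to z$ with $\Re z\ge\lambda_1$, and $\psi_k\to\psi$ locally uniformly. By dominated convergence,
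$$
A_kg_k\to(z+i\alpha U_0)g\quad\text{in }E,
\qquad\text{where }g:=\frac{i\alpha U_0''\psi}{z+i\alpha U_0}.
$$
For $h\in C_c^\infty(0,\infty)$ we have $A_kh\to(z+i\alpha U_0)h$ in $E$, so \eqref{step1} yields
$$
\limsup_k\|g_k-h\|\le C\|(z+i\alpha U_0)(g-h)\| .
$$
Such $h$ are dense in $E$, hence $g_k\to g$. In particular $\|g\|=1$, which forces $\alpha\ne0$ and $\psi\not\equiv0$. In the limit, $\psi$ is bounded, $\psi(0)=0$ and $\Delta_\alpha\psi=g$. So $(\alpha,z,\psi)$ is an unstable mode with $\Re z\ge\lambda_1$, contrary to \eqref{lambda1}.

\medskip
\emph{Step 3: the sublayer.} Let $w=(m+|\alpha|)e^{-my}$. Then $\ell_\alpha w=1$, and $\|w\|\le C$ by \eqref{m}. Since $\eps m^2=\zeta$,
$$
\Orr(w)=i\alpha\,(U_0w-U_0''K_\alpha w).
$$
Now $(1+y)|U_0|\le Cy$ because $U_0(0)=0$, and the kernel of $K_\alpha$ is bounded by $y'$. Thus
$$
\|\Orr(w)\|\le C|\alpha|\int_0^\infty y|w|\,dy\le C\frac{|\alpha|}{|m|}\le C\sqrt\eps\,|\zeta| .
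$$
Write $\omega=g+\beta w$, with $\beta\in\CC$ chosen so that $g(0)=0$. Applying $\ell_\alpha$ gives $|\beta|\le|\ell_\alpha\omega|+\|g\|$, and \eqref{step2} gives
$$
|\zeta|\,\|g\|\le C\|\Orr(\omega)\|+C\sqrt\eps\,|\zeta|\big(|\ell_\alpha\omega|+\|g\|\big).
$$
For small $\eps$ the last term is absorbed by the left hand side. This bounds $g$, then $\beta$, and hence $|\zeta|\,\|\omega\|$. Finally $\eps\|\omega''\|\le\|\Orr(\omega)\|+C|\zeta|\,\|\omega\|$.
\end{proof}

\subsection{Complex deformation}

Let $L_\alpha^\theta=z-\Orr^\theta$, with domain $E^2\cap\ker\ell_\alpha^\theta$. It does not depend on $z$, and for real $\theta$ it is the conjugate of $L_\alpha$ by $f\mapsto f^\theta$.

\begin{proposition}\label{prop-res}
There is $\rho\in(0,\rho_0]$, independent of $\eps$, such that under \eqref{region} the resolvent $R(z)=(z-L_\alpha^\theta)^{-1}$ exists for $|\theta|<\rho$, is holomorphic in $\theta$, and satisfies
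$$
|z|\,\|R(z)f\|+\sqrt{\eps|z|}\,\|\partial_yR(z)f\|\le C\|f\| .
$$
\end{proposition}

\begin{proof}
Give $E^2$ the norm on the left of \eqref{apriori}, and consider
$$
\cT^\theta:E^2\to E\times\CC,\qquad\cT^\theta\omega=\big(\Orr^\theta(\omega),\ \zeta\,\ell_\alpha^\theta\omega\big).
$$
The constant coefficient operator $\omega\mapsto((\zeta+i\alpha U_\infty)\omega-\eps\omega'',\omega(0))$ is an isomorphism between these spaces. It differs from $\cT^0$ by a compact operator, since $U_0-U_\infty$ and $U_0''$ decay. So $\cT^0$ has index zero, and by \eqref{apriori} it is invertible with $\|(\cT^0)^{-1}\|\le C$.

By \eqref{interp}, \eqref{zeta} and Proposition \ref{prop-K}, $\cT^\theta$ is holomorphic in $|\theta|<\rho_0$ and $\|\cT^\theta\|\le C$. Schwarz's lemma gives $\|\cT^\theta-\cT^0\|\le C|\theta|$. A Neumann series therefore inverts $\cT^\theta$, with a uniform bound, in a fixed disc $|\theta|<\rho$. Then $R(z)f=(\cT^\theta)^{-1}(f,0)$, and the bound on $\partial_yR(z)f$ follows from \eqref{interp}.
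\end{proof}

\subsection{The linearized equation}

We use the following standard result \cite[Sections 2.1 and 4.1]{Lun}. Let $\Lambda$ be an operator in a Banach space, not necessarily densely defined, with $\|(z-\Lambda)^{-1}\|\le C/|z|$ on a right half plane. Then $\Lambda$ is sectorial, and Dunford's integral
$$
e^{t\Lambda}=\frac1{2\pi i}\int_\Gamma e^{zt}(z-\Lambda)^{-1}dz,\qquad t>0,
$$
defines an analytic semigroup with values in $D(\Lambda)$. For continuous $F$, the function $\omega(t)=\int_0^te^{(t-t')\Lambda}F(t')\,dt'$ is continuous, $\int_0^t\omega\in D(\Lambda)$, and $\omega(t)=\Lambda\int_0^t\omega+\int_0^tF$.

We also use that $B^\theta$ is holomorphic in $|\theta|<\rho_0$, with
\begin{equation}\label{B}
\|B^\theta\|_{X_n\to X_n}\le Cn\,\eps^{1/3}.
\end{equation}
For the time independent layer $B=0$. The other case is proved in Section \ref{sec-heat}.

\begin{proposition}\label{prop-lin}
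Let $F\in X_n$ be real and analytic. There is a real analytic element $\omega=\cG F$ of $X_n$ which satisfies \eqref{noslip} and, in the sense of distributions,
$$
\partial_t\omega=L\omega+B\omega+F,\qquad\omega(0)=0 .
$$
Moreover $\|\partial_y\omega\|_n\le C_\eps\|F\|_n$, and
$$
[\omega]_1\le C\eps^{-1/4}[F]_1\quad\text{if }n=1,
\qquad
[\omega]_n\le\frac Cn[F]_n\quad\text{if }n\ge2 .
$$
\end{proposition}

\begin{proof}
Let $\lambda_n=\lambda_1\max(1,n/2)$. For $|\alpha|\le na$, condition \eqref{region} holds whenever $\Re z\ge\lambda_n$. Given $t>0$, we take for $\Gamma$ the contour
$$
z=z'-c|\xi|,\qquad z'=\lambda_n+t^{-1}+i\xi,\qquad\xi\in\RR .
$$
If $c$ is small, then $|z-z'|\,\|R(z')\|\le1/2$, and $R(z)=R(z')(1+(z-z')R(z'))^{-1}$. As $|z'|\ge1/t$, we have $\|R(z)\|\le Ct$ and $\|\partial_yR(z)\|\le C\sqrt{t/\eps}$ on $\Gamma$. Since $\int_\Gamma|e^{zt}|\,|dz|\le Ce^{\lambda_nt}/t$, it follows that
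\begin{equation}\label{semigroup}
\|e^{tL_\alpha^\theta}\|_{E\to E}+\sqrt{\eps t}\,\|\partial_ye^{tL_\alpha^\theta}\|_{E\to E}\le Ce^{\lambda_nt}.
\end{equation}
Like $\cT^\theta$, these operators are continuous in $\alpha$ and holomorphic in $\theta$. So
$$
(\cS^\theta F)_\alpha(t)=\int_0^te^{(t-t')L_\alpha^\theta}F_\alpha(t')\,dt'
$$
defines a holomorphic family of operators on $X_n$. For $n\ge2$ we have $\lambda_n\le\frac58n\lambda_0$. Together with \eqref{T}, this gives
$$
\|\cS^\theta\|_{X_n\to X_n}\le C\int_0^Te^{(\lambda_n-n\lambda_0)t}\,dt\le
\begin{cases}C\eps^{-1/4},&n=1,\\ C/n,&n\ge2.\end{cases}
$$
By \eqref{B}, $\|B^\theta\cS^\theta\|\le C\eps^{1/12}\le1/2$ for every $n$. Hence
$$
\cG^\theta=\cS^\theta(1-B^\theta\cS^\theta)^{-1}
$$
is holomorphic, with norm at most $2\|\cS^\theta\|$. The function $\omega=\cG^0F$ satisfies $\omega=\cS^0(F+B\omega)$, so it solves the equation and \eqref{noslip}. It is real because complex conjugation exchanges $L_\alpha$ and $L_{-\alpha}$.

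For real $\theta$, each operator above is conjugate to its value at $\theta=0$, so $\omega^\theta=\cG^\theta F^\theta$. This formula extends $\omega^\theta$ to the disc and gives the bounds on $[\omega]_n$. The bound on $\partial_y\omega$ follows from the second term of \eqref{semigroup}.
\end{proof}

\section{Construction of the instability}\label{sec-constr}

\subsection{The first term}

We correct the slip of the Rayleigh mode by an explicit Stokes layer. Let $m_0=\sqrt{z_0/\eps}$ and
$$
\phi_\eps(y)=\phi(y)+\frac{\phi'(0)}{m_0-1}\big(e^{-m_0y}-e^{-y}\big),
$$
so that $\phi_\eps(0)=\phi_\eps'(0)=0$. We set
$$
\psi^{app}=\Re\big(e^{z_0(t-T)}\chi(x)\phi_\eps(y)\big),\qquad
\chi(x)=\int_{[\alpha_0,\alpha_0+\eps)}e^{i\alpha x}\,d\alpha .
$$
Then $\omega^{app}=\Delta\psi^{app}$ has stream function $\psi^{app}$ and satisfies \eqref{noslip}.

\begin{proposition}\label{prop-app}
The functions $\omega^{app}$ and $R^{app}=(\partial_t-L-B)\omega^{app}$ are analytic elements of $X_1$, with $[\omega^{app}]_1\le C$ and $[R^{app}]_1\le C\eps^{1/3}$.
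\end{proposition}

\begin{proof}
The functions $U_0$ and $\phi_\eps$ are holomorphic, so their deformations are obtained by evaluation at $\gamma(y)$. Since $|\arg m_0|<\pi/4$, \eqref{gamma} gives
\begin{equation}\label{layer}
|e^{-m_0\gamma(y)}|\le e^{-cy/\sqrt\eps},\qquad|U_0(\gamma(y))|\le Cy .
\end{equation}
The coefficient $\phi'(0)/(m_0-1)$ is $O(\sqrt\eps)$. It follows that $[\omega^{app}]_1\le C$, and then $[B\omega^{app}]_1\le C\eps^{1/3}$ by \eqref{B}.

It remains to bound in $E$, for $|\alpha-\alpha_0|\le\eps$, the deformation of
$$
\big((z_0+i\alpha U_0-\eps\Delta_\alpha)\Delta_\alpha-i\alpha U_0''\big)\phi_\eps .
$$
By \eqref{Ray}, this operator maps $\phi$ to a function of norm $O(\eps)$. It maps $e^{-y}$ to a function of norm $O(1)$. It maps $e^{-m_0y}$ to
$$
\big((m_0^2-\alpha^2)(i\alpha U_0+\eps\alpha^2)-i\alpha U_0''\big)e^{-m_0y},
$$
whose norm is $O(1)$ by \eqref{layer}. The total is thus $O(\sqrt\eps)$.
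\end{proof}

\subsection{Iterative construction}

Denoting by $v^n$ the velocity of $\omega^n$, we define $\omega^1=\omega^{app}-\cG R^{app}$ and, for $n\ge2$,
$$
\omega^n=\cG F^n,\qquad F^n=-\sum_{j=1}^{n-1}v^j\cdot\nabla\omega^{n-j}.
$$
Then $\partial_t\omega^1=(L+B)\omega^1$, and Propositions \ref{prop-lin} and \ref{prop-app} give
\begin{equation}\label{close}
[\omega^1-\omega^{app}]_1\le C\eps^{1/12}.
\end{equation}
By Propositions \ref{prop-Q} and \ref{prop-lin}, each $\omega^n\in X_n$ is analytic, and the numbers $b_n=n[\omega^n]_n$ satisfy
$$
b_1\le C_1,\qquad b_n\le C[F^n]_n\le C_1\sum_{j=1}^{n-1}b_jb_{n-j},
$$
with $C_1$ independent of $n$ and $\eps$. The Catalan numbers, defined by $\kappa_1=1$ and $\kappa_n=\sum_{j=1}^{n-1}\kappa_j\kappa_{n-j}$, are at most $4^n$. By induction $b_n\le\kappa_nC_1^{2n-1}$. Taking $\theta=0$, we find a constant $C_2$, independent of $n$ and $\eps$, such that
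\begin{equation}\label{geom}
\|\omega^n\|_n+\|\partial_x\omega^n\|_n\le C_2^n,\qquad\|\partial_y\omega^n\|_n\le C_\eps C_2^n .
\end{equation}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $0<\tau\le1/(2C_2)$. By \eqref{geom}, the series $\omega=\sum\tau^n\omega^n$ and its gradient converge absolutely in $C([0,T];X)$. By Proposition \ref{prop-K}, $v=\sum\tau^nv^n$ converges absolutely in $L^\infty$. We may therefore multiply the two series, and $\omega$ solves \eqref{noslip}--\eqref{vort} exactly.

Let us return to the velocity equation. We have
$$
\|v_\alpha\|_{L^2}^2=-\int_0^\infty\psi_\alpha\bar\omega_\alpha\,dy\le C\|\omega_\alpha\|^2,
\qquad
\|\omega_\alpha\|_{L^2}^2\le\|\omega_\alpha\|\,\|\partial_y\omega_\alpha\| .
$$
With Plancherel's theorem and $\|\nabla v\|_{L^2}=\|\omega\|_{L^2}$, this shows that $v\in C([0,T];H^1_0)$. The field
$$
\partial_tv+V\partial_xv+(v_2\partial_yV,0)+(v\cdot\nabla)v-\eps\Delta v
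$$
is curl free by \eqref{vort}, hence equal to $-\nabla p$ for some $p$. In the periodic case, the $x$-average of its first component is independent of $y$ and takes values in $H^{-1}(\RR_+)$. It therefore vanishes, and $p$ is periodic. Thus $(V,0)+v$ solves the Navier--Stokes equations with the same force as $(V,0)$.

At $t=0$ the stream function of $v$ is $\tau\psi^{app}(0)$. Since $\|\chi\|_{H^{s+1}}\le C\eps^{-1/2}$ and $\|\phi_\eps\|_{H^{s+1}}\le C\eps^{-s/2}$, \eqref{T} gives
$$
\|v(0)\|_{H^s}\le C\eps^{M-(s+1)/2}\le\eps^N .
$$
At $t=T$, \eqref{close} and Proposition \ref{prop-K} show that, as $\eps\to0$,
$$
v^1_2(T,x,y)\to-\Re\big(i\alpha_0e^{i\alpha_0x}\phi(y)\big)
$$
uniformly on $Q=[0,1]^2$. The limit is not identically zero on $Q$, because $\phi$ is analytic. So for small $\eps$ and every $p\in[1,\infty]$,
$$
\|v(T)\|_{L^p}\ge\|v(T)\|_{L^1(Q)}\ge c\tau-C\sum_{n\ge2}(C_2\tau)^n\ge c\tau-C\tau^2 .
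$$
We fix $\tau$, independently of $\eps$, so that the right hand side is positive, and call this number $\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the profile of Proposition \ref{prop-example} below. It is odd, so its heat evolution is smooth up to $t=0$. Apply Theorem \ref{general} with $\eps=\sqrt\nu$ and with $2N+s$ in place of $N$, and set
$$
u^\nu(t,x,y)=U^\nu(t,x,y)+v(t/\eps,x/\eps,y/\eps),\qquad T^\nu=\eps T .
$$
This solves \eqref{NS} with the same force as $U^\nu$. The change of scale preserves the $L^\infty$ norm and multiplies the $H^s$ norm by at most $\eps^{1-s}$.
\end{proof}

\section{Time dependent shear flow}\label{sec-heat}

We prove \eqref{B}. By Proposition \ref{prop-K}, it suffices to show that $W^\theta$ and $(\partial_y^2W)^\theta$ are holomorphic in $|\theta|<\rho_0$, with values in $C([0,T];L^\infty)$ and $C([0,T];E)$ respectively, and that
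\begin{equation}\label{W}
\|W^\theta(t)\|_{L^\infty}+\|(\partial_y^2W)^\theta(t)\|\le C\sqrt{\eps t}.
\end{equation}
Indeed $\sqrt{\eps T}\le\eps^{1/3}$ for small $\eps$.

Extend $U_0$ and $U_0''$ to $\RR$ as odd functions, and let $H(y)=(4\pi\eps t)^{-1/2}e^{-y^2/(4\eps t)}$. Since $U_0(0)=0$, the functions $W$ and $\partial_y^2W$ both have the form $H*h-h$, with $h=U_0$ and $h=U_0''$ respectively. For real $\theta$, a change of variable gives
$$
(H*h-h)^\theta(y)=\int_\RR H\big(\gamma(y)-\gamma(y')\big)\gamma'(y')\big(h^\theta(y')-h^\theta(y)\big)\,dy' .
$$
For complex $\theta$, let $h^\theta$ be the odd function equal to $h\circ\gamma$ on $\RR_+$. The integrand is then holomorphic in $\theta$, and \eqref{gamma} gives
$$
\big|H\big(\gamma(y)-\gamma(y')\big)\gamma'(y')\big|\le C(\eps t)^{-1/2}e^{-(y-y')^2/(16\eps t)} .
$$
If $h=U_0$, then $h^\theta$ is uniformly Lipschitz. If $h=U_0''$, then $h^\theta$ has at most one bounded jump, at $0$, and an exponentially decaying derivative elsewhere. In that case $\|h^\theta(\cdot+r)-h^\theta\|\le C|r|(1+|r|)$ for all real $r$. Integrating these bounds against the Gaussian proves \eqref{W} and the holomorphy. Continuity in $t$ follows from the formula for $t>0$, and from \eqref{W} at $t=0$. \qed

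\section{An unstable profile}\label{sec-example}

The existence of unstable profiles is classical \cite{DR,Gr}. For completeness we obtain one by smoothing a vortex sheet.

\begin{proposition}\label{prop-example}
For large $k$, the analytic profile
$$
U_k(y)=\tfrac12\tanh\big(k(y-1)\big)+\tfrac12\tanh\big(k(y+1)\big)
$$
has an unstable mode with $\alpha=1$.
\end{proposition}

\begin{proof}
In this proof $c$ is the wave speed: $z=-ic$ with $\Im c>0$. For $\alpha=1$ and a profile $U$, the substitution $\phi=(U-c)q$ turns \eqref{Ray} into $((U-c)^2q')'=(U-c)^2q$. In terms of $\Phi=e^y\,(q,(U-c)^2q')$ this reads
$$
\Phi'=J(U)\Phi,\qquad J(U)=\begin{pmatrix}1&(U-c)^{-2}\\(U-c)^2&1\end{pmatrix}.
$$
This system makes sense for any measurable $U$ with $0\le U\le1$ and $U-1\in L^1(\RR_+)$. The matrix $J(1)$ has eigenvalues $0$ and $2$, and its kernel contains $\Phi_\infty=(1,-(1-c)^2)$. A bounded solution is thus obtained by iterating the Volterra equation
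$$
\Phi(y)=\Phi_\infty-\int_y^\infty e^{(y-y')J(1)}\big(J(U(y'))-J(1)\big)\Phi(y')\,dy' .
$$
The value $D_U(c)=q(0)$ is holomorphic in $\Im c>0$. It depends continuously on $U-1\in L^1$, locally uniformly in $c$. For the step $U={\bf 1}_{y>1}$, a direct computation gives
$$
D_U(c)=e^{-1}\big(\cosh1+(c^{-1}-1)^2\sinh1\big),
$$
which has an isolated zero at $c=(1-i\sqrt{\coth1})^{-1}$, in the upper half plane. On $\RR_+$ we have $0\le U_k\le1$, and $U_k-{\bf 1}_{y>1}\to0$ in $L^1$. By Hurwitz's theorem, $D_{U_k}$ has a zero with $\Im c>0$ for large $k$. Then $(1,-ic,(U_k-c)q)$ is an unstable mode.
\end{proof}

\end{document}
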